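# UNIFORMLY MINIMAX-BIAS AND FULLY EFFICIENT RESIDUAL-BASED ESTIMATES OF REGRESSION

Claude

*Autonomous unpublished manuscript*

We show that, under the Gaussian model, there is a smallest maximum bias function among the residual-based estimates of regression. This class contains the $S$-, $\tau$-, $MM$-, $CM$-, least quantile and least trimmed squares estimates. One equivariant estimate, with no tuning constant, attains the minimax bias of the class at all contamination levels $\varepsilon<1/2$ simultaneously. It can be chosen to equal least squares with probability tending to one when the errors are normal, so within this class full efficiency costs nothing in maximum bias. For general models, we characterize the bias bounds that can be met by minimizing a residual scale. We also prove the inadmissibility of least quantile estimates conjectured by Berrendero, Mendes and Tyler when the errors have lighter tails than the Cauchy. At the Cauchy model, no residual-based estimate improves on the least median of squares.

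**1. Introduction.** The maximum bias function, introduced by Huber [5], records how far a fraction $\varepsilon$ of arbitrary observations can move an estimate. For a normal location parameter it singles out the median, which is minimax for every $\varepsilon$. No estimate of similar standing has been known among the robust regression estimates in common use. These minimize some measure of the size of the absolute residuals. They include the least median of squares (LMS) and least trimmed squares estimates [12], and the $S$- [13], $MM$- [16], $\tau$- [17] and $CM$-estimates [9]. Their maximum bias functions often cross, and the more efficient ones tend to have the larger bias.

For each fixed $\varepsilon$, Martin, Yohai and Zamar [8] found the least maximum bias $B^*(\varepsilon)$ of an $M$-estimate with general scale. Yohai and Zamar [18] extended this bound to all residual admissible estimates. It is attained by minimizing the $\alpha$-quantile of the absolute residuals. However, $\alpha$ depends on the unknown $\varepsilon$, and the resulting estimate has efficiency zero. Later work sought compromises. Bias was minimized among $M$-estimates of a given efficiency in [14, 19], and fully efficient estimates with high breakdown point were constructed in [3, 7].

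Berrendero, Mendes and Tyler [1] showed that the $\alpha$-quantile estimates are not the end of the matter even for bias. At the Gaussian model, suitable $CM$-estimates have a slightly smaller maximum bias for some $\varepsilon$ and a larger one for none. They conjectured that the $\alpha$-quantile estimates are inadmissible at other elliptical models too. This raises the question of how far such improvements can go, and how much efficiency they leave room for.

We prove that at the Gaussian model they can go all the way. The whole curve $B^*$ is the maximum bias function of a single estimate (Theorem 4.1), and this estimate can be made fully efficient (Theorem 5.1). It is therefore at least as good as every estimate listed above, in Gaussian efficiency and in maximum bias at each $\varepsilon$. The existence of such an estimate is a special property of the model. Theorem 3.2 gives a criterion for attaining a prescribed bias curve, and Proposition 4.1 exhibits a model with normal errors at which no residual scale attains $B^*$.

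Our optimality statements concern residual-based estimates. Estimates that also use the position of the regressors, such as the projection estimates of [6], can have a bias below $B^*(\varepsilon)$ for small $\varepsilon$. For lower bounds that cover them, see [4].

Section 2 gives the definitions and Section 3 treats general models. The uniformly minimax estimates are constructed in Section 4, and efficiency is the subject of Section 5. Section 6 takes up the conjecture of [1]. All proofs are in the Appendix.

**2. The regression model and residual-based estimates.** Let $H_o$ be the distribution of $(y,\mathbf x)\in\mathbb R\times\mathbb R^p$ under the model

$$y=a_o+\mathbf x'\theta_o+u. \tag{2.1}$$

As in [1], we always assume:

A1. The error $u$ is independent of $\mathbf x$. Its density $f$ is even, continuous and strictly decreasing on $[0,\infty)$.

A2. The distribution of $\mathbf x$ is not concentrated on an affine hyperplane.

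Some results use the unimodal elliptical condition:

A2\*. There is a random variable $W$ with an even unimodal density such that $\mathbf x'\theta$ has the law of $\|\theta\|W$ for every $\theta$.

The intercept, the error scale and the location and scatter of $\mathbf x$ are unknown. Bias refers to the slopes and is measured in the norm given by the scatter matrix of $\mathbf x$. Our estimates are regression, scale and affine equivariant, so we take $(a_o,\theta_o)=0$ and use the Euclidean norm.

For $\beta=(a,\theta)$, put $r_\beta=y-a-\mathbf x'\theta$. Let $F_{H,\beta}$ be the distribution function of $|r_\beta|$ under $H$, and let $F_\beta=F_{H_o,\beta}$. Thus $F_0$ is the distribution function of $|u|$. We write $f_0$ for its density, $Q_0$ for its inverse and $\bar F_0=1-F_0$. In general, $Q_F(\alpha)=\inf\{r\ge0:F(r)\ge\alpha\}$.

By A1, $P(|u-v|\le r)$ decreases strictly in $|v|$. Conditioning on $\mathbf x$ shows that $F_\beta(r)$ is continuous in $(\beta,r)$, strictly increasing in $r$, and satisfies

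$$F_\beta(r)<F_{c\beta}(r)\qquad\text{for }\beta\ne0,\ r>0,\ 0\le c<1. \tag{2.2}$$

Under A2\*, we write $F_t$ for $F_{(0,\theta)}$ when $\|\theta\|=t$. Since $u-\mathbf x'\theta$ is then symmetric and unimodal, $F_t$ is concave and $F_{(a,\theta)}\le F_t$ for all $a$.

2.1. *Residual-based estimates.* A functional $J$ of distribution functions on $[0,\infty)$ is *monotone* if $F\ge K$ pointwise implies $J(F)\le J(K)$. An estimate $\mathbf T$ is *residual-based* if its solutions at $H$ are the global minimizers of $\beta\mapsto J_H(F_{H,\beta})$, where $J_H$ is monotone. The criterion $J_H$ may depend on $H$ in any way. This includes the $M$-estimates with general scale, and hence the $MM$-estimates, for which

$$J_H(F)=\int\rho\big(r/\sigma(H)\big)\,dF(r). \tag{2.3}$$

Here $\rho$ is nondecreasing on $[0,\infty)$, with $\rho(0)=0$ and $\rho(\infty)=1$.

A *residual scale* is a monotone functional $S$, with values in $[0,\infty]$, that is multiplied by $\lambda$ when the residuals are multiplied by $\lambda>0$. Minimizing $S(F_{H,\beta})$ gives an equivariant estimate, which we call a *residual scale estimate*. The $S$-, $\tau$-, $CM$-, least trimmed squares and $\alpha$-quantile estimates are of this kind.

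Let $V_\varepsilon$ be the set of all mixtures $(1-\varepsilon)H_o+\varepsilon H^*$. The maximum bias is

$$B_{\mathbf T}(\varepsilon)=\sup\{\|\theta\|:(a,\theta)\text{ is a solution at some }H\in V_\varepsilon\}.$$

It is taken to be infinite if some $H\in V_\varepsilon$ has no solution. For a residual scale estimate we write $B_S$. Unless stated otherwise, $0<\varepsilon<1/2$. One estimate *dominates* another if its maximum bias is never larger and is smaller for some $\varepsilon$.

**3. Maximum bias functions.**

3.1. *The lower bound.* Define

$$U_\varepsilon=(1-\varepsilon)F_0,\qquad L_{\varepsilon,\beta}=\varepsilon+(1-\varepsilon)F_\beta,$$

and define $L_{\varepsilon,t}$ similarly under A2\*. Every $H\in V_\varepsilon$ satisfies $F_{H,0}\ge U_\varepsilon$ and $F_{H,\beta}\le L_{\varepsilon,\beta}$. The next lemma shows that both extremes can essentially occur together. It refines the usual high-leverage contamination by spreading it out.

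LEMMA 3.1. *Let $\beta=(a,\theta)$ and $0\le t<\|\theta\|$, and let $K\ge U_\varepsilon$ be a distribution function on $[0,\infty)$. There is an $H\in V_\varepsilon$ such that $F_{H,\beta}=L_{\varepsilon,\beta}$ and $F_{H,\tilde\beta}\le K$ for all $\tilde\beta=(\tilde a,\tilde\theta)$ with $\|\tilde\theta\|\le t$.*

This yields the bound of [8, 18], here with an unknown intercept and general regressors.

THEOREM 3.1. *Every residual-based estimate satisfies $B_{\mathbf T}(\varepsilon)\ge B^*(\varepsilon)$, where*

$$B^*(\varepsilon)=\sup\Big\{\|\theta\|:\ \sup_r\,[F_0(r)-F_\beta(r)]\le\frac{\varepsilon}{1-\varepsilon}\Big\}. \tag{3.4}$$

We call a residual-based estimate *uniformly minimax* if $B_{\mathbf T}(\varepsilon)=B^*(\varepsilon)$ for all $0<\varepsilon<1/2$.

3.2. *Attainable bias functions.* For a residual scale $S$, let $S(U_\varepsilon)$ be the supremum of $S(K)$ over distribution functions $K\ge U_\varepsilon$. The following is a version of the maximum bias formula of Berrendero and Zamar [2].

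LEMMA 3.2. *Let $S$ be a residual scale.*

(i) *If $\|\theta\|>B_S(\varepsilon)$, then $S(L_{\varepsilon,\beta})>S(K)$ for every distribution function $K\ge U_\varepsilon$.*

(ii) *Suppose that $S(U_\varepsilon)<\infty$, that $S(F_{H,\beta})$ is lower semicontinuous in $\beta$ for each $H\in V_\varepsilon$, and that $S(F)\ge cQ_F(\alpha)$ for some fixed $c>0$ and $\alpha>\varepsilon$. Then*

$$B_S(\varepsilon)\le\sup\{\|\theta\|:S(L_{\varepsilon,\beta})\le S(U_\varepsilon)\}.$$

Scale equivariance links the biases at different levels $\varepsilon$. To express the link, let

$$N_\varepsilon(F)=\sup_{0<\alpha<1-\varepsilon}\frac{Q_F(\alpha)}{Q_0(\alpha/(1-\varepsilon))}.$$

When positive and finite, this is the least $\lambda$ such that $F(\lambda r)\ge U_\varepsilon(r)$ for all $r$.

THEOREM 3.2. *Let $E\subset(0,1/2)$ be nonempty and let $B:E\to[0,\infty)$. If some residual scale estimate satisfies $B_S\le B$ on $E$, then*

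$$\prod_{i=1}^kN_{\varepsilon_{i+1}}(L_{\varepsilon_i,\beta_i})>1 \tag{3.5}$$

*whenever $k\ge1$, $\varepsilon_1,\dots,\varepsilon_k\in E$, $\varepsilon_{k+1}=\varepsilon_1$ and $\|\theta_i\|>B(\varepsilon_i)$ for all $i$. Conversely, if this condition holds and $\inf E>0$, then such an estimate exists.*

For $k=1$, (3.5) says that $B\ge B^*$. Taking $E=\{\varepsilon\}$ shows that $B^*(\varepsilon)$ is attained at any single level. The longer cycles are the only obstruction to attaining it on a larger set $E$ bounded away from zero. The proof of the converse adapts Rockafellar's [11] construction of a potential from cyclic monotonicity.

**4. Uniformly minimax estimates.**

4.1. *The Gaussian model.* Let $H_o=N(0,I_{p+1})$, so that $F_t(r)=F_0(r/\sqrt{1+t^2})$. The function $rf_0(r)$ increases on $(0,1)$ and decreases on $(1,\infty)$. Hence there is a unique pair $0<\gamma_\varepsilon<1<\sigma_\varepsilon$ with

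$$\gamma_\varepsilon f_0(\gamma_\varepsilon)=\sigma_\varepsilon f_0(\sigma_\varepsilon),\qquad F_0(\sigma_\varepsilon)-F_0(\gamma_\varepsilon)=\frac\varepsilon{1-\varepsilon}.$$

For $s>1$, the difference $F_0(r)-F_0(r/s)$ increases with $s$. Its unique maximum in $r$ occurs where $rf_0(r)=(r/s)f_0(r/s)$. Therefore

$$B^*(\varepsilon)=\big[(\sigma_\varepsilon/\gamma_\varepsilon)^2-1\big]^{1/2}. \tag{4.6}$$

The minimax quantile level of [8] is

$$\alpha_\varepsilon=(1-\varepsilon)F_0(\sigma_\varepsilon)=\varepsilon+(1-\varepsilon)F_0(\gamma_\varepsilon).$$

We set $\gamma_0=\sigma_0=1$ and $\alpha_0=F_0(1)\approx0.6827$. The quantile functions of $U_\varepsilon$ and $L_{\varepsilon,0}$ are

$$q^+_\varepsilon(\alpha)=Q_0\Big(\frac\alpha{1-\varepsilon}\Big),\quad\alpha<1-\varepsilon,\qquad\qquad q^-_\varepsilon(\alpha)=Q_0\Big(\frac{\alpha-\varepsilon}{1-\varepsilon}\Big),\quad\alpha>\varepsilon.$$

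Thus $q^+_\varepsilon(\alpha_\varepsilon)=\sigma_\varepsilon$ and $q^-_\varepsilon(\alpha_\varepsilon)=\gamma_\varepsilon$. Let $k^\pm_\varepsilon(\alpha)$ be the derivative of $\log q^\pm_\varepsilon(\alpha)$ in $\alpha$.

LEMMA 4.1. (i) *The map $\varepsilon\mapsto\alpha_\varepsilon$ is continuous and strictly decreasing from $[0,1/2)$ onto $(1/2,\alpha_0]$.*

(ii) *For fixed $\alpha$, both $k^+_\varepsilon(\alpha)$ and $k^-_\varepsilon(\alpha)$ are strictly increasing in $\varepsilon$.*

Let $e(\alpha)$ be the inverse of the map in (i), and define

$$w(\alpha)=\exp\Big\{-\int_\alpha^{\alpha_0}k^-_{e(v)}(v)\,dv\Big\},\qquad 1/2<\alpha\le\alpha_0. \tag{4.7}$$

Explicitly, the integrand at $v=\alpha_\varepsilon$ is $1/[(1-\varepsilon)\gamma_\varepsilon f_0(\gamma_\varepsilon)]$. We show in the Appendix that $w(\alpha)\to0$ as $\alpha\downarrow1/2$, and we put $w(1/2)=0$. With the conventions $c/0=\infty$ for $c>0$ and $0/0=0$, let

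$$S^*(F)=\min_{1/2\le\alpha\le\alpha_0}\frac{Q_F(\alpha)}{w(\alpha)}. \tag{4.8}$$

This is a residual scale. Let $\mathbf T^*$ be the corresponding estimate.

THEOREM 4.1. *At the Gaussian model, in every dimension, $\mathbf T^*$ is uniformly minimax.*

The weight $w$ is designed so that, at the distributions $L_{\varepsilon,t}$, the minimum in (4.8) selects exactly the level $\alpha_\varepsilon$. The proof shows that, for $0\le\varepsilon<1/2$,

$$S^*(L_{\varepsilon,t})=\sqrt{1+t^2}\;s^-(\varepsilon),\qquad S^*(U_\varepsilon)\le s^+(\varepsilon), \tag{4.9}$$

where $s^-(\varepsilon)=\gamma_\varepsilon/w(\alpha_\varepsilon)$ and $s^+(\varepsilon)=\sigma_\varepsilon/w(\alpha_\varepsilon)$. The weight cancels in the ratio $s^+/s^-$, which leaves (4.6).

REMARK 4.1. For a sample of size $n$, $\mathbf T^*$ minimizes $|r_\beta|_{(h)}/w(\min\{h/n,\alpha_0\})$ over $\beta$ and over $n/2\le h\le\lceil n\alpha_0\rceil$. It is thus the best of about $0.18n$ least quantile fits. A $CM$-estimate with a jump loss function has the same form, with $\log w$ linear. Minimizing over normalized order statistics also appears in computer vision [10], where the normalization is by expected order statistics. The choice (4.7) is what produces minimax bias.

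4.2. *The Cauchy model.* Here a familiar estimate is already uniformly minimax.

THEOREM 4.2. *Let $u$ be standard Cauchy. Let $\mathbf x$ either be standard spherical Cauchy or have independent standard Cauchy coordinates. Then the LMS estimate is uniformly minimax, and*

$$B^*(\varepsilon)=\tan^2\frac{\pi}{4(1-\varepsilon)}-1.$$

4.3. *A model with a genuine trade-off.* Condition (3.5) can fail for $B^*$, even with normal errors and spherical regressors.

PROPOSITION 4.1. *Let $u\sim N(0,1)$ and $\mathbf x\sim(1-\omega)N(0,I)+\omega N(0,M^2I)$, where $0<\omega<1$. If $M$ is large enough, no residual scale estimate is uniformly minimax.*

**5. Efficiency and comparisons.** In this section $F_0$ is the half-normal distribution function, and maximum biases refer to the Gaussian model.

5.1. *Full efficiency.* Other scales also satisfy the bounds implied by (4.9). The extreme quantiles leave room to move $S^*$ both up and down, as the next lemma shows.

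LEMMA 5.1. *There is a strictly increasing function $m$ on $[0,1/2)$, with $m(0)=1$, such that for $0<\tau\le1/4$,*

$$m(\varepsilon)\,\frac{q^+_\varepsilon(\tau)}{Q_0(\tau)}\le s^+(\varepsilon),\qquad\frac{q^-_\varepsilon(1-\tau)}{Q_0(1-\tau)}\ge m(\varepsilon)\,s^-(\varepsilon).$$

Put $R_\alpha(F)=Q_F(\alpha)/Q_0(\alpha)$ and $\tau_j=4^{-j}$, and let $S_2(F)$ be the root mean square of $F$. Define the residual scales

$$S^+=\sup_{j\ge1}\operatorname{med}\{S^*,\,R_{\tau_j},\,(1+\tau_j)S^*\},\qquad S^-=\inf_{j\ge1}\operatorname{med}\Big\{\frac{S^*}{1+\tau_j},\,R_{1-\tau_j},\,S^*\Big\},$$

and

$$S^E=\operatorname{med}\{S^-,\,S_2,\,S^+\}. \tag{5.10}$$

So $S^E$ is the least squares criterion, truncated to the interval $[S^-,S^+]$. The corresponding estimate $\mathbf T^E$ is a fixed functional. It depends neither on $\varepsilon$ nor on the sample size.

THEOREM 5.1. (i) *At the Gaussian model, $\mathbf T^E$ is uniformly minimax.*

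(ii) *Suppose that the errors are normal and that $\mathbf x$ satisfies* A2 *and $\mathrm E\|\mathbf x\|^2<\infty$. For a random sample of size $n$, the probability that the least squares estimate is the unique minimizer of $S^E$ tends to one. In particular, $\mathbf T^E$ is asymptotically normal and fully efficient.*

Part (ii) is a limit statement, and we claim no rate for it. One may prefer an estimate that is smooth on a whole neighborhood of the model. This is possible if exact minimaxity is required only for $\varepsilon\ge\varepsilon_o$, with $\varepsilon_o>0$ arbitrarily small. Let

$$\Delta(H,\tilde H)=\sup_{\beta,r}|F_{H,\beta}(r)-F_{\tilde H,\beta}(r)|.$$

THEOREM 5.2. *Let $S_\rho$ be the $M$-scale defining an $S$-estimate with continuous $\rho$, normalized by $S_\rho(F_0)=1$. Fix $0<\varepsilon_o<1/2$ and let*

$$S=\operatorname{med}\big\{\min\{S^*,R_{3/4}/m(\varepsilon_o)\},\ S_\rho,\ \max\{S^*,m(\varepsilon_o)R_{1/4}\}\big\}.$$

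*Then $B_S(\varepsilon)=B^*(\varepsilon)$ for $\varepsilon_o\le\varepsilon<1/2$. Moreover, every model with normal errors that satisfies* A2 *has a $\Delta$-neighborhood on which $S$ and $S_\rho$ have the same minimizers.*

For example, the biweight $S$-estimate with 95% efficiency has a breakdown point of only 12% [1]. Theorem 5.2 leaves it unchanged near the model. It raises the breakdown point to 50% and lowers the maximum bias to $B^*$ on $[\varepsilon_o,1/2)$.

5.2. *Finite samples.* The bias bounds are stable, so they describe the sample estimates and not only the functionals.

THEOREM 5.3. *Let $H\in V_\varepsilon$ and $\Delta(H,\tilde H)\le\eta$, where $0<\eta\le1/16$ and $\varepsilon+\sqrt\eta<1/2$. Then $S^*$ and $S^E$ have minimizers at $\tilde H$, and the slopes of all such minimizers satisfy*

$$\|\mathbf T^*(\tilde H)\|\le B^*(\varepsilon+4\eta),\qquad 1+\|\mathbf T^E(\tilde H)\|^2\le(1+\sqrt\eta)^4\big[1+B^*(\varepsilon+\sqrt\eta)^2\big].$$

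The sets $\{|r_\beta|\le r\}$ form a Vapnik–Chervonenkis class of dimension $O(p)$. By the standard inequality for such classes [15], the empirical distribution of a sample from $H$ satisfies the hypothesis on $\Delta$ with probability at least $1-\delta$, where $\eta=C\sqrt{(p+\log(1/\delta))/n}$ and $C$ is universal. Both estimates therefore obey the bound $B^*(\varepsilon)+o_P(1)$, uniformly over $V_\varepsilon$, whenever $p=o(n)$.

5.3. *Comparisons.* By Theorem 3.1, no residual-based estimate has a smaller maximum bias than $\mathbf T^E$ at any $\varepsilon$. For the usual smooth estimates the inequality is strict.

PROPOSITION 5.1. *Let $\mathbf T$ be given by* (2.3) *with $\rho$ continuous. If $\sigma(H)$ stays in a compact subset of $(0,\infty)$ as $H$ ranges over $V_\varepsilon$, then $B_{\mathbf T}(\varepsilon)>B^*(\varepsilon)$.*

This applies to the $S$-, $MM$- and $CM$-estimates with continuous loss functions, at every $\varepsilon$ below their breakdown point. An $\alpha$-quantile estimate attains $B^*(\varepsilon)$ only if $\alpha=\alpha_\varepsilon$, and hence for at most one $\varepsilon$. Thus $\mathbf T^E$ dominates all of these estimates.

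Table 1 gives some values. For comparison, the lower bound (4.22) of [1] for the 95% efficient biweight $MM$-estimate exceeds $1.2$ at $\varepsilon=0.1$.

TABLE 1. *Minimax quantile levels and maximum biases at the Gaussian model*

| $\varepsilon$ | 0.05 | 0.10 | 0.20 | 0.30 | 0.40 |
|---|---|---|---|---|---|
| $\alpha_\varepsilon$ | 0.67 | 0.66 | 0.64 | 0.61 | 0.56 |
| $\mathbf T^*$ and $\mathbf T^E$ | 0.49 | 0.77 | 1.37 | 2.39 | 5.29 |
| LMS | 0.53 | 0.83 | 1.51 | 2.74 | 6.50 |

**6. Bias-inadmissibility of the $\alpha$-quantile estimates.** We return to general errors. The conjecture in Section 6 of [1] is that the $\alpha$-quantile estimates are inadmissible at models with symmetric unimodal errors and elliptical regressors. The answer depends on the tails of the errors.

THEOREM 6.1. *Assume* A1 *and* A2\*, *and let $0<\alpha<1$.*

(i) *If $\alpha\ne1/2$, the $\alpha$-quantile estimate is dominated by a residual scale estimate.*

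(ii) *The same is true for $\alpha=1/2$ if $\liminf_{r\to\infty}rf_0(r)/\bar F_0(r)>1$.*

The condition in (ii) holds for normal, logistic and double exponential errors, and for Student errors with more than one degree of freedom. For Cauchy errors the limit equals one. By Theorem 4.2, the LMS estimate is not dominated by any residual-based estimate at the spherical Cauchy model, which satisfies A2\*. So the strict inequality in (ii) cannot be weakened to $\ge$, and among residual-based estimates the conjecture fails at that model.

## APPENDIX

We use repeatedly that $Q_{F_{H,\beta}}(\alpha)$ is jointly lower semicontinuous in $(\alpha,\beta)$. Indeed, $F_{H,\beta}(r)$ is upper semicontinuous in $\beta$ by Fatou's lemma, so the set $\{(\alpha,\beta):F_{H,\beta}(r)\ge\alpha\}$ is closed. Finite maxima, minima and medians preserve lower semicontinuity. So do arbitrary suprema, and minimization over a compact set of an auxiliary variable. We write $K_M$ for the distribution function equal to $U_\varepsilon$ on $[0,M)$ and to $1$ on $[M,\infty)$.

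PROOF OF LEMMA 3.1. Choose $M>0$ with $K(M)\ge1-\varepsilon/2$. Let $R\ge M$ be a random variable with $P(R>r)=2(1-K(r))/\varepsilon$ for $r\ge M$. Let $\xi=\pm(R+V)$, where the sign is symmetric, $V$ is uniform on $(0,1)$, and the three variables are independent. Then $|\xi|\ge M$, and $\xi$ has a density bounded by one.

Let $H^*$ be the law of $(y,\mathbf x)$ when $\mathbf x=N\xi\theta$ and $y=a+\mathbf x'\theta$, with $N$ large. Put $H=(1-\varepsilon)H_o+\varepsilon H^*$. Clearly $F_{H,\beta}=L_{\varepsilon,\beta}$. If $\|\tilde\theta\|\le t$, then under $H^*$,

$$r_{\tilde\beta}=a-\tilde a+c\,\xi,\qquad c=N\theta'(\theta-\tilde\theta)\ge c_N:=N\|\theta\|(\|\theta\|-t).$$

Take $N$ so large that $c_N\ge1$.

Let $r\ge M$. When $R>r$, at least one of the two signs of $\xi$ gives $|r_{\tilde\beta}|>r$. Hence $1-F_{H,\tilde\beta}(r)\ge\varepsilon P(R>r)/2=1-K(r)$.

Now let $r<M$. If $|a-\tilde a|\le(c_N-1)M$, then $|r_{\tilde\beta}|\ge M$ under $H^*$, so $F_{H,\tilde\beta}(r)=(1-\varepsilon)F_{\tilde\beta}(r)\le U_\varepsilon(r)$. Otherwise, the density of $r_{\tilde\beta}$ under $H$ is bounded on $[-M,M]$ by

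$$c_N^{-1}+\mathrm E_{H_o}f\big([(c_N-2)M-|a|-t\|\mathbf x\|]_+\big).$$

This bound does not depend on $\tilde\beta$ and tends to zero as $N\to\infty$. For large $N$ we thus have $F_{H,\tilde\beta}(r)\le rU_\varepsilon(M)/M\le U_\varepsilon(r)$, by the concavity of $U_\varepsilon$. In both cases $F_{H,\tilde\beta}(r)\le K(r)$. $\square$

PROOF OF THEOREM 3.1. The condition in (3.4) says that $L_{\varepsilon,\beta}\ge U_\varepsilon$. Take such a $\beta$ and any $0\le t<\|\theta\|$, and apply Lemma 3.1 with $K=L_{\varepsilon,\beta}$. At the resulting $H$, no $\tilde\beta$ with $\|\tilde\theta\|\le t$ has a smaller criterion than $\beta$. If such a $\tilde\beta$ is a solution, so is $\beta$. Hence $B_{\mathbf T}(\varepsilon)\ge t$.

The bound does not depend on how ties are broken. By (2.2), shrinking $\beta$ slightly gives $L_{\varepsilon,\beta}>U_\varepsilon$ everywhere. We may then use $K=(1-F_0)U_\varepsilon+F_0L_{\varepsilon,\beta}$, which gives $F_{H,\tilde\beta}<F_{H,\beta}$ everywhere. $\square$

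PROOF OF LEMMA 3.2. (i) Apply Lemma 3.1 with $t=B_S(\varepsilon)$. At the resulting $H$ there is a solution $\tilde\beta$ with $\|\tilde\theta\|\le t$, while $\beta$ is not a solution. So $S(L_{\varepsilon,\beta})=S(F_{H,\beta})>S(F_{H,\tilde\beta})\ge S(K)$.

(ii) We may assume that the supremum is finite. For $H\in V_\varepsilon$, consider the closed set $\{\beta:S(F_{H,\beta})\le S(F_{H,0})\}$, which contains $0$. Its elements satisfy $S(L_{\varepsilon,\beta})\le S(U_\varepsilon)$, so their slopes obey the stated bound. Their intercepts are bounded too, because $Q_{L_{\varepsilon,\beta}}(\alpha)\to\infty$ as $|a|\to\infty$ with $\theta$ bounded. The set is therefore compact. Minimizers exist, and they all belong to it. $\square$

PROOF OF THEOREM 3.2. Let $0<\varepsilon<1/2$ and $0<\eta\le1/2$. The ratio defining $N_\eta(L_{\varepsilon,\beta})$ vanishes for $\alpha\le\varepsilon$, tends to zero as $\alpha\uparrow1-\eta$, and is positive in between. Extended by zero to $\alpha\ge1-\eta$, it is jointly continuous in $(\alpha,\eta)$. Hence $N_\eta(L_{\varepsilon,\beta})$ is positive, finite and continuous in $\eta$, and the supremum is attained in $(\varepsilon,1-\eta)$.

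For necessity, write $L_i=L_{\varepsilon_i,\beta_i}$ and $\lambda_i=N_{\varepsilon_{i+1}}(L_i)$, with indices modulo $k$. Since $L_i(\lambda_i\,\cdot)\ge U_{\varepsilon_{i+1}}$, Lemma 3.2(i) gives $S(L_{i+1})>S(L_i)/\lambda_i$ for every $i$. These inequalities force every $S(L_i)$ to be positive and finite. Multiplying them gives (3.5).

For sufficiency, let $A_\varepsilon=\{\beta:\|\theta\|>B(\varepsilon)\}$ and

$$d(\varepsilon,\eta)=\inf_{\beta\in A_\varepsilon}\log N_\eta(L_{\varepsilon,\beta}),\qquad\varepsilon,\eta\in E.$$

This is finite, since $N_\eta(L_{\varepsilon,\beta})\ge N_\eta(L_{\varepsilon,0})$. By (3.5), the sum of $d$ around any cycle is nonnegative.

Fix $\varepsilon_o\in E$. Let $h(\varepsilon)$ be the infimum of the sums of $d$ along finite chains in $E$ from $\varepsilon$ to $\varepsilon_o$. Then $-d(\varepsilon_o,\varepsilon)\le h(\varepsilon)\le d(\varepsilon,\varepsilon_o)$ and $h(\varepsilon)\le d(\varepsilon,\eta)+h(\eta)$. Consequently

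$$e^{h(\varepsilon)}\le e^{h(\eta)}N_\eta(L_{\varepsilon,\beta})\qquad\text{for }\varepsilon,\eta\in E,\ \beta\in A_\varepsilon. \tag{A.11}$$

The closure $\bar E$ is a compact subset of $(0,1/2]$, so (A.11) shows that $h$ is bounded below. Let $\bar h$ be the lower semicontinuous envelope of $h$ on $\bar E$. By continuity in $\eta$, (A.11) remains true for $\eta\in\bar E$ with $\bar h(\eta)$ in place of $h(\eta)$. Define the residual scale

$$S(F)=\inf\{e^{\bar h(\eta)}N_\eta(F):\eta\in\bar E,\ \bar h(\eta)<\infty\}.$$

Fix $\varepsilon\in E$. We have $S(U_\varepsilon)\le e^{h(\varepsilon)}$. For $\varepsilon<\alpha<1/2$ we have $N_\eta(F)\ge Q_F(\alpha)/Q_0(2\alpha)$. For $H\in V_\varepsilon$, the function $N_\eta(F_{H,\beta})$ is thus positive, and it is jointly lower semicontinuous in $(\eta,\beta)$. So $S$ satisfies the hypotheses of Lemma 3.2(ii).

Given $\beta\in A_\varepsilon$, choose $c<1$ with $c\beta\in A_\varepsilon$. By (2.2) and the attainment of the supremum, $N_\eta(L_{\varepsilon,\beta})>N_\eta(L_{\varepsilon,c\beta})$ for every $\eta\in\bar E$. The infimum defining $S(L_{\varepsilon,\beta})$ is attained, so (A.11) gives $S(L_{\varepsilon,\beta})>e^{h(\varepsilon)}\ge S(U_\varepsilon)$. Hence $B_S(\varepsilon)\le B(\varepsilon)$. $\square$

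PROOF OF LEMMA 4.1. (i) Drop the subscript $\varepsilon$ and put $h=\gamma f_0(\gamma)=\sigma f_0(\sigma)$. As $\varepsilon$ increases from $0$ to $1/2$, $h$ decreases continuously from $f_0(1)$ to $0$, with $\gamma\to0$ and $\sigma\to\infty$. We have $\alpha/(1-\alpha)=F_0(\sigma)/\bar F_0(\gamma)$, so $\alpha\to1/2$. Since $(rf_0(r))'=(1-r^2)f_0(r)$,

$$\frac{d}{dh}\log\frac\alpha{1-\alpha}=\frac1{(1-\gamma^2)\bar F_0(\gamma)}-\frac1{(\sigma^2-1)F_0(\sigma)}.$$

We show that this is positive. The equation defining $h$ gives $\sigma^2-\gamma^2=\log\sigma^2-\log\gamma^2$. So the logarithmic mean of $\sigma^2$ and $\gamma^2$ is one, and their arithmetic mean exceeds one. That is, $\sigma^2-1>1-\gamma^2$. Also, by the concavity of $F_0$ and the bound on Mills' ratio,

$$F_0(\gamma)>h,\qquad\bar F_0(\sigma)<h/\sigma^2. \tag{A.12}$$

Hence $F_0(\gamma)>\bar F_0(\sigma)$, or equivalently $F_0(\sigma)>\bar F_0(\gamma)$. This proves (i).

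(ii) With $z=q^-_\varepsilon(\alpha)$, which decreases in $\varepsilon$,

$$k^-_\varepsilon(\alpha)=\frac{\bar F_0(z)}{(1-\alpha)zf_0(z)}=\frac1{1-\alpha}\int_1^\infty e^{-z^2(v^2-1)/2}\,dv.$$

With $z=q^+_\varepsilon(\alpha)$, which increases in $\varepsilon$,

$$k^+_\varepsilon(\alpha)=\frac{F_0(z)}{\alpha zf_0(z)}=\frac1\alpha\int_0^1e^{z^2(1-v^2)/2}\,dv.$$

Both expressions increase strictly in $\varepsilon$. $\square$

PROOF OF THEOREM 4.1. By (A.12),

$$\alpha_\varepsilon-\tfrac12=\tfrac12(1-\varepsilon)\big[F_0(\gamma_\varepsilon)-\bar F_0(\sigma_\varepsilon)\big]\ge\frac{1-\sigma_\varepsilon^{-2}}{2k^-_\varepsilon(\alpha_\varepsilon)}.$$

Near $1/2$, the integrand in (4.7) is therefore at least $1/(4v-2)$. The integral diverges, and $w(\alpha)\to0$. It follows that $Q_{F_{H,\beta}}(\alpha)/w(\alpha)$ is jointly lower semicontinuous for $\alpha\in[1/2,\alpha_0]$. So the minimum in (4.8) is attained and is lower semicontinuous in $\beta$. Since $w\le1$, we also have $S^*(F)\ge Q_F(1/2)$.

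Fix $0\le\varepsilon<1/2$. For $1/2<\alpha<\alpha_0$,

$$\frac d{d\alpha}\log\frac{q^-_\varepsilon(\alpha)}{w(\alpha)}=k^-_\varepsilon(\alpha)-k^-_{e(\alpha)}(\alpha).$$

If $\alpha<\alpha_\varepsilon$, then $e(\alpha)>\varepsilon$ and this derivative is negative, by Lemma 4.1. If $\alpha>\alpha_\varepsilon$, it is positive. Therefore

$$\min_{1/2\le\alpha\le\alpha_0}\frac{q^-_\varepsilon(\alpha)}{w(\alpha)}=\frac{\gamma_\varepsilon}{w(\alpha_\varepsilon)}=s^-(\varepsilon). \tag{A.13}$$

The quantile function of $L_{\varepsilon,t}$ is $\sqrt{1+t^2}\,q^-_\varepsilon$, so this is the first part of (4.9). The second part follows by taking $\alpha=\alpha_\varepsilon$ in (4.8).

Since $L_{\varepsilon,\beta}\le L_{\varepsilon,\|\theta\|}$, the inequality $S^*(L_{\varepsilon,\beta})\le S^*(U_\varepsilon)$ implies

$$\sqrt{1+\|\theta\|^2}\le s^+(\varepsilon)/s^-(\varepsilon)=\sigma_\varepsilon/\gamma_\varepsilon.$$

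Lemma 3.2(ii) and (4.6) give $B_{S^*}\le B^*$. Theorem 3.1 gives the reverse inequality. $\square$

PROOF OF THEOREM 4.2. Here $F_0(r)=(2/\pi)\arctan r$, so $F_0(1/r)=1-F_0(r)$. The variable $u-\mathbf x'\theta$ is Cauchy with scale $s(\theta)$, equal to $1+\|\theta\|$ in the spherical case and to $1+\|\theta\|_1$ in the independent case. Thus $F_\beta(r)\le F_0(r/s(\theta))$, with equality when $a=0$. In both cases the largest $\|\theta\|$ with $s(\theta)\le\kappa$ is $\kappa-1$.

Take $\kappa=Q_0(1/(2-2\varepsilon))^2=\tan^2[\pi/(4-4\varepsilon)]$. The maximum of $F_0(r)-F_0(r/s)$ occurs at $r=\sqrt s$ and equals $2F_0(\sqrt s)-1$. This is at most $\varepsilon/(1-\varepsilon)$ exactly when $s\le\kappa$. Hence $B^*(\varepsilon)=\kappa-1$.

The median of $U_\varepsilon$ is $\sqrt\kappa$, and that of $L_{\varepsilon,\beta}$ is at least $s(\theta)/\sqrt\kappa$. By Lemma 3.2(ii), the maximum bias of the LMS estimate is at most $\kappa-1$. $\square$

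PROOF OF PROPOSITION 4.1. Let $\delta>0$ be small. Put $\delta_1=0$, $\delta_2=\delta$ and $\varepsilon_i=\omega/(1+\omega)+\delta_i$. Fix $t>0$ and let $s=\sqrt{1+t^2}$. As $M\uparrow\infty$, $L_{\varepsilon_i,t}(r)$ decreases to $\varepsilon_i+(1-\varepsilon_i)(1-\omega)F_0(r/s)$. Write the $\alpha$-quantile of this limit as $sz_i(\alpha)$. With $v=1-\varepsilon_1-\alpha$,

$$A:=\bar F_0(z_i(\alpha))=\frac{v+\omega\delta_i}{(1-\varepsilon_i)(1-\omega)},\qquad D:=\bar F_0(q^+_{\varepsilon_j}(\alpha))=\frac{v-\delta_j}{1-\varepsilon_j}.$$

Let $c_{ij}$ be the infimum of $\log[q^+_{\varepsilon_j}(\alpha)/z_i(\alpha)]$ over $\varepsilon_i<\alpha<1-\varepsilon_j$. Then $N_{\varepsilon_j}(L_{\varepsilon_i,t})\le se^{-c_{ij}}$ for every $M$. If $\log s>\max\{c_{ii},0\}$, the limit lies strictly below $U_{\varepsilon_i}$ at some point, so $B^*(\varepsilon_i)\le t$ for all large $M$. Consequently, (3.5) fails for $B=B^*$, $k=2$ and large $M$, provided that

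$$c_{12}+c_{21}>\max\{c_{11},0\}+\max\{c_{22},0\}. \tag{A.14}$$

We verify (A.14) as $\delta\to0$. The function $\lambda(r)=rf_0(r)/\bar F_0(r)$ is increasing, and $\lambda(r)\sim r^2\sim2\log(1/\bar F_0(r))$ as $r\to\infty$. Moreover, $\log(A/D)$ is the integral of $\lambda(r)\,dr/r$ from $z_i(\alpha)$ to $q^+_{\varepsilon_j}(\alpha)$. Put

$$\kappa=\frac{\log(1/(1-\omega))}{2\log(1/\delta)}.$$

For $i=j=1$, letting $v\to0$ gives $c_{11}\le0$. For $i=j=2$, taking $v=\delta^{4/5}$ gives $c_{22}\le(5/4+o(1))\kappa$.

For $i\ne j$, we have $A/D\ge(1-O(\delta))/(1-\omega)$ and $A\ge\omega\delta$. If $D\ge\delta^{3/2}$, then $\lambda\le(3+o(1))\log(1/\delta)$ on the range of integration, so the logarithm of the quantile ratio is at least $(2/3-o(1))\kappa$. If $D<\delta^{3/2}$, the quantile ratio is at least $\sqrt{3/2}-o(1)$, and its logarithm exceeds $\kappa$ for small $\delta$. Thus $c_{12}+c_{21}\ge(4/3-o(1))\kappa$. Since $4/3>5/4$, (A.14) follows. $\square$

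PROOF OF LEMMA 5.1. By Lemma 4.1(ii), the ratios $q^\pm_\varepsilon/Q_0$ are nondecreasing in $\alpha$, with logarithmic derivatives $k^\pm_\varepsilon-k^\pm_0$. Define

$$\log m(\varepsilon)=\min\Big\{\int_{1/4}^{1/2}(k^+_\varepsilon-k^+_0)\,d\alpha,\ \int_{\alpha_0}^{3/4}(k^-_\varepsilon-k^-_0)\,d\alpha\Big\}.$$

This is zero at $\varepsilon=0$ and strictly increasing. Taking $\varepsilon=0$ in (A.13) shows that $w\le Q_0$ on $[1/2,\alpha_0]$. Hence

$$s^+(\varepsilon)\ge\frac{q^+_\varepsilon(\alpha_\varepsilon)}{Q_0(\alpha_\varepsilon)}\ge m(\varepsilon)\frac{q^+_\varepsilon(\tau)}{Q_0(\tau)}.$$

Since $w(\alpha_0)=Q_0(\alpha_0)=1$, (A.13) also gives

$$s^-(\varepsilon)\le\frac{q^-_\varepsilon(\alpha_0)}{Q_0(\alpha_0)}\le\frac{q^-_\varepsilon(1-\tau)}{m(\varepsilon)\,Q_0(1-\tau)}.\qquad\square$$

PROOF OF THEOREM 5.1. (i) The definitions give

$$\min\{S^*,\inf_jR_{1-\tau_j}\}\le S^-\le S^E\le S^+\le\max\{S^*,\sup_jR_{\tau_j}\}.$$

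By (4.9) and Lemma 5.1, $S^E(U_\varepsilon)\le s^+(\varepsilon)$ and $S^E(L_{\varepsilon,t})\ge\sqrt{1+t^2}\,s^-(\varepsilon)$. Also, $S^E(F)\ge\frac45Q_F(1/2)$.

The scales $S^+$ and $S_2$ are lower semicontinuous in $\beta$. If $S^-_k$ denotes the minimum of the first $k$ terms defining $S^-$, then $S^-=\sup_kS^-_k/(1+\tau_k)$. So $S^-$ and $S^E$ are lower semicontinuous as well. The proof now ends as for Theorem 4.1.

(ii) By equivariance, let $(a_o,\theta_o)=0$ and $u\sim N(0,1)$. Write $F_{n,\beta}$ for the empirical version of $F_\beta$. Let $b_n$ be the least squares estimate and $s_n=S_2(F_{n,b_n})$. Both $b_n$ and $s_n-1$ are $O_P(n^{-1/2})$. We prove that, with probability tending to one,

$$S^+(F_{n,\beta})>s_n\ \text{ for all }\beta,\qquad S^-(F_{n,b_n})\le s_n. \tag{A.15}$$

This suffices. Indeed, (A.15) gives $S^E(F_{n,b_n})=s_n$. When the design has full rank, every $\beta\ne b_n$ has both $S_2>s_n$ and $S^+>s_n$, and hence $S^E>s_n$.

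The sets $\{|r_\beta|\le r\}$ form a Vapnik–Chervonenkis class. So the process $G_n(\beta,r)=\sqrt n\,[F_{n,\beta}(r)-F_\beta(r)]$ is uniformly bounded in probability and asymptotically equicontinuous [15, Sections 2.5 and 2.6]. In particular, for fixed $r>0$, we have $G_n(\beta,\tilde r)=G_n(0,r)+o_P(1)$ uniformly over any shrinking neighborhoods of $\beta=0$ and $\tilde r=r$.

*Step 1: the behavior of $S^*$.* From $F_\beta\le F_0$ and $w\le Q_0$ we get $\inf_\beta S^*(F_{n,\beta})\ge1-o_P(1)$. Also, $S^*(F_{n,b_n})\le Q_{F_{n,b_n}}(\alpha_0)=1+o_P(1)$.

Fix $c>0$. By (2.2) and compactness, there are $\lambda>1$ and $c'>0$ such that $F_\beta(\lambda Q_0(\alpha))\le\alpha-c'$ for all $\|\beta\|\ge c$ and $1/2\le\alpha\le\alpha_0$. With probability tending to one, therefore, $S^*(F_{n,\beta})\ge\lambda>s_n$ for all $\|\beta\|\ge c$. The same conclusion, $S^*(F_{n,\beta})>s_n$, then holds for all $\|\beta\|\ge c_n$, for some sequence $c_n\to0$. Since $S^+\ge S^*$, it remains to consider $\|\beta\|\le c_n$.

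*Step 2: reduction to finitely many quantiles.* Fix a finite set $I$ of indices. Put $r_j=Q_0(\tau_j)$, $\tilde r_j=Q_0(1-\tau_j)$ and $\zeta_n=\sqrt n(s_n-1)$. Using $F_\beta\le F_0$ again, we obtain for $j\in I$,

$$\sup_{\|\beta\|\le c_n}\sqrt n\,[F_{n,\beta}(s_nr_j)-\tau_j]\le G_n(0,r_j)+r_jf_0(r_j)\zeta_n+o_P(1). \tag{A.16}$$

The function $v\mapsto P(|u-v|\le r)$ is even, and its second derivative is bounded uniformly in $r$. Hence $\sup_r|F_{b_n}(r)-F_0(r)|=O_P(1/n)$, and

$$\sqrt n\,[F_{n,b_n}(s_n\tilde r_j)-(1-\tau_j)]=G_n(0,\tilde r_j)+\tilde r_jf_0(\tilde r_j)\zeta_n+o_P(1). \tag{A.17}$$

By Step 1, with probability tending to one, $(1+\tau_j)\inf_\beta S^*(F_{n,\beta})>s_n$ and $S^*(F_{n,b_n})/(1+\tau_j)\le s_n$ for all $j\in I$. Work on this event.

If the right side of (A.16) is negative for some $j\in I$, then $R_{\tau_j}(F_{n,\beta})>s_n$ for all $\|\beta\|\le c_n$. Two of the three entries of the $j$th median in $S^+$ then exceed $s_n$, which gives the first part of (A.15). Similarly, if the right side of (A.17) is positive for some $j\in I$, then $R_{1-\tau_j}(F_{n,b_n})\le s_n$, which gives the second part.

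*Step 3: the required signs occur.* Take $I=\{\ell,2\ell,\dots,k\ell\}$, and divide (A.16) and (A.17) by $\sqrt{\tau_j}$. Each of the vectors $(G_n(0,r_j)/\sqrt{\tau_j})_{j\in I}$ and $(G_n(0,\tilde r_j)/\sqrt{\tau_j})_{j\in I}$ converges in law to a centered normal vector with covariances

$$\frac{\min\{\tau_i,\tau_j\}-\tau_i\tau_j}{\sqrt{\tau_i\tau_j}}.$$

As $\ell\to\infty$, this matrix tends to the $k\times k$ identity. The coefficients of the tight sequence $\zeta_n$ tend to zero, since $r_jf_0(r_j)=O(\tau_j)$ and $\tilde r_jf_0(\tilde r_j)=O(\tau_j\log(1/\tau_j))$. Letting $n\to\infty$ and then $\ell\to\infty$, we find that the upper limit of the probability that (A.15) fails is at most $2\cdot2^{-k}$. Since $k$ is arbitrary, the proof is complete. $\square$

PROOF OF THEOREM 5.2. For $\varepsilon\ge\varepsilon_o$, Lemma 5.1 and (4.9) give $S(U_\varepsilon)\le s^+(\varepsilon)$ and $S(L_{\varepsilon,t})\ge\sqrt{1+t^2}\,s^-(\varepsilon)$. The scale $S$ is lower semicontinuous in $\beta$ and is bounded below by a positive multiple of the median. Hence $B_S(\varepsilon)=B^*(\varepsilon)$, as before.

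Now let $H_o$ have standard normal errors and let $\Delta(H,H_o)\le\eta$. Then $\mathrm E_H\rho(|r_\beta|/s)$ differs from $\mathrm E_{H_o}\rho(|r_\beta|/s)$ by at most $\eta$, for all $\beta$ and $s$. The latter is continuous and strictly decreasing in $s$. By (2.2), it increases strictly along rays in $\beta$. So for small $\eta$ the minimizers $\hat\beta$ of $S_\rho(F_{H,\beta})$ exist. As $\eta\to0$, they tend to $0$ and the minimum value $s_H$ tends to $1$, uniformly in $H$.

Furthermore, $\inf_\beta R_{1/4}(F_{H,\beta})\ge1-o(1)$ and $R_{3/4}(F_{H,\hat\beta})\to1$. Recall that $m(\varepsilon_o)>1$. For small $\eta$, the upper truncation level in $S$ therefore exceeds $s_H$ at every $\beta$, and the lower level is below $s_H$ at every $\hat\beta$. The argument following (A.15) shows that $S$ and $S_\rho$ have the same minimizers. $\square$

PROOF OF THEOREM 5.3. We have $F_{\tilde H,0}\ge U_\varepsilon-\eta$ and $F_{\tilde H,\beta}\le L_{\varepsilon,\|\theta\|}+\eta$. Let $\tilde\varepsilon=\varepsilon+\kappa<1/2$, with $\kappa>0$. If $\eta/\kappa\le\alpha\le1-\eta/\kappa$, then

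$$\frac{\alpha+\eta}{1-\varepsilon}\le\frac\alpha{1-\tilde\varepsilon},\qquad\frac{1-\alpha+\eta}{1-\varepsilon}\le\frac{1-\alpha}{1-\tilde\varepsilon}.$$

For these $\alpha$, wherever the right sides are defined,

$$Q_{F_{\tilde H,0}}(\alpha)\le q^+_{\tilde\varepsilon}(\alpha),\qquad Q_{F_{\tilde H,\beta}}(\alpha)\ge\sqrt{1+\|\theta\|^2}\,q^-_{\tilde\varepsilon}(\alpha).$$

With $\kappa=4\eta$, this covers all the quantiles in (4.8). Thus $S^*(F_{\tilde H,0})\le s^+(\tilde\varepsilon)$ and $S^*(F_{\tilde H,\beta})\ge\sqrt{1+\|\theta\|^2}\,s^-(\tilde\varepsilon)$, which gives the first bound.

With $\kappa=\sqrt\eta$, it covers (4.8) and all the terms of $S^\pm$ with $\tau_j\ge\sqrt\eta$. The remaining terms are within a factor $1+\sqrt\eta$ of $S^*$. By Lemma 5.1,

$$S^E(F_{\tilde H,0})\le(1+\sqrt\eta)\,s^+(\tilde\varepsilon),\qquad S^E(F_{\tilde H,\beta})\ge\frac{\sqrt{1+\|\theta\|^2}\,s^-(\tilde\varepsilon)}{1+\sqrt\eta}.$$

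This gives the second bound. Minimizers exist by the argument of Lemma 3.2(ii), because $\varepsilon+\eta<1/2$. $\square$

PROOF OF PROPOSITION 5.1. At $t=B^*(\varepsilon)$ we have $L_{\varepsilon,t}\ge U_\varepsilon$, with equality only at $r=\sigma_\varepsilon$. Since $\rho$ is continuous, $\int(L_{\varepsilon,t}-U_\varepsilon)(sv)\,d\rho(v)$ is positive and continuous in $s>0$. It is thus bounded away from zero on the given compact set of scales.

By uniform convergence, there are $t>B^*(\varepsilon)$ and $M<\infty$ such that, for all these scales,

$$\int\rho(r/s)\,dK_M(r)-\int\rho(r/s)\,dL_{\varepsilon,t}(r)=\int(L_{\varepsilon,t}-K_M)(sv)\,d\rho(v)>0.$$

Choose $\tilde t\in(B^*(\varepsilon),t)$. Apply Lemma 3.1 with $K=K_M$, $\beta=(0,\theta)$, $\|\theta\|=t$ and radius $\tilde t$. At the resulting $H$, no solution has a slope of norm at most $\tilde t$. $\square$

PROOF OF THEOREM 6.1. Let $Q_t$ be the quantile function of $F_t$. For $0<v<1$, $Q_t(v)$ is continuous and strictly increasing in $t$. As $t\to\infty$, $Q_t(v)/t$ converges to the $v$-quantile of $|W|$, which is positive and finite.

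For $\varepsilon<\min\{\alpha,1-\alpha\}$, let $t_\varepsilon$ be the value of $t$ at which $L_{\varepsilon,t}$ and $U_\varepsilon$ have the same $\alpha$-quantile. Apply Lemma 3.2(i) with $K=K_M$ and $M$ large. It shows that the maximum bias of the $\alpha$-quantile estimate is at least $t_\varepsilon$ for these $\varepsilon$, and is infinite for all other $\varepsilon$. Each scale below satisfies the hypotheses of Lemma 3.2(ii) for all $\varepsilon<1/2$, and is bounded below by a positive multiple of the median. Its maximum bias is therefore finite for all $\varepsilon<1/2$.

(i) For $\alpha>1/2$, let

$$S(F)=\min\{Q_F(\alpha),\,CQ_F(1/2)\},\qquad C=\sup_{t\ge0}\frac{Q_t(\alpha)}{Q_t(1-1/(2\alpha))}<\infty.$$

If $\varepsilon<1-\alpha$, the choice of $C$ gives $S(L_{\varepsilon,t})=Q_{L_{\varepsilon,t}}(\alpha)$ for all $t$. Also $S(U_\varepsilon)\le Q_{U_\varepsilon}(\alpha)$, so $B_S(\varepsilon)\le t_\varepsilon$.

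For $\alpha<1/2$, let

$$S(F)=\max\{Q_F(\alpha),\,Q_F(1/2)/C\},\qquad C=\frac{Q_0(1/(2-2\alpha))}{Q_0(\alpha)}.$$

If $\varepsilon<\alpha$, then $S(U_\varepsilon)\le Q_{U_\varepsilon}(\alpha)$ and $S(L_{\varepsilon,t})\ge Q_{L_{\varepsilon,t}}(\alpha)$. Again $B_S(\varepsilon)\le t_\varepsilon$.

In both cases $B_S$ is finite on $[\min\{\alpha,1-\alpha\},1/2)$, where the $\alpha$-quantile estimate has infinite bias.

(ii) Write $\delta=1/2-\varepsilon$. For small $\eta>0$, let $D(F)=\log[Q_F(1/2+\eta)/Q_F(1/2)]$. Since $F_t$ is concave, $Q_t(v)/v$ is nondecreasing in $v$, and so

$$D(L_{\varepsilon,t})\ge\log(1+\eta/\delta)\qquad\text{for all }t.$$

By the tail condition, there are $\nu>1$ and $0<\delta_o<1/2$, not depending on $\eta$, such that

$$D(U_\varepsilon)\le-\nu^{-1}\log(1-\eta/\delta)\qquad\text{for }\eta<\delta\le\delta_o.$$

Choose $x_o\in(0,1)$ such that $-\nu^{-1}\log(1-x)<\log(1+x)$ on $(0,x_o]$, and put $\kappa=\log(1+x_o)$. Then choose $\eta<x_o\delta_o$ so small that $D(U_\varepsilon)\le\kappa/2$ for all $\delta\ge\delta_o$. Define

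$$S(F)=\operatorname{med}\{e^{\kappa/2}Q_F(1/2),\ Q_F(1/2+\eta),\ e^\kappa Q_F(1/2)\}.$$

Thus $S(F)=Q_F(1/2)\,e^{g(D(F))}$, where $g$ truncates its argument to $[\kappa/2,\kappa]$.

We claim that $g(D(U_\varepsilon))\le g(D(L_{\varepsilon,t}))$ for all $\varepsilon$ and $t$. For $\delta\ge\delta_o$, the left side is $\kappa/2$. For $\eta/x_o\le\delta\le\delta_o$, the claim follows from the two bounds on $D$. For $\delta\le\eta/x_o$, the right side is $\kappa$. At $\delta=\eta/x_o$, the right side is $\kappa$ for all $t$, while the left side is smaller. Lemma 3.2(ii) now gives $B_S(\varepsilon)\le t_\varepsilon$ for all $\varepsilon$, with strict inequality at $\varepsilon=1/2-\eta/x_o$. $\square$
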